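\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appendixlemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\scm}{\mu_{\rm sc}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the semicircle law for sparse\\ high-dimensional random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

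\begin{document}
\maketitle

\begin{abstract}
Let \(A\) be the adjacency matrix of the random geometric graph with \(n\)
vertices on \(S^{d-1}\) and edge density \(p\), where \(p\to0\) and
\(np\to\infty\).  Cao and Zhu showed, by a cluster expansion, that the spectrum
of \(A/\sqrt{np}\) follows the semicircle law when \(d=\Omega(np\log(1/p))\).
We give a short proof.  It reads each closed walk in the moment method as a
product of contractions, one for each step, and its only geometric input is a
bound on the eigenvalues of the spherical cap operator.  The proof needs only
\(d\ge(np)^{\eps}\log(1/p)\) for some fixed \(\eps>0\), so it also disproves
the conjecture that the scale \(np\log(1/p)\) is optimal.  The same eigenvalue
bound gives the theorem of Cao and Zhu for \(p=\alpha/n\) and
\(d=\omega(\log n)\).
\end{abstract}

\section{Introduction}

A random geometric graph models a network in which links record similarity
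between hidden features.  In the spherical model \(\mathcal G(n,d,p)\), the
features are \(n\) independent uniform unit vectors in \(\R^d\).  A pair is
linked if its inner product is above the level that makes this event have
probability \(p\).  Any subforest appears with the same probability as in the
Erd\H{o}s--R\'enyi graph \(\mathcal G(n,p)\), but cycles feel the geometry.  We
study how this affects the bulk of the adjacency spectrum.

\paragraph{Geometry and the spectrum}
Devroye et al.~\cite{DGLU}, Bubeck et al.~\cite{BDER} and Liu et
al.~\cite{LMSYtest} studied how large \(d\) must be for
\(\mathcal G(n,d,p)\) to be close to \(\mathcal G(n,p)\) in total variation.
The extreme eigenvalues were bounded by Liu et al.~\cite{LMSYexp} and by
Fernandez and Zhu~\cite{FZ}; see Li and Schramm~\cite{LS} for Gaussian features.

The sparse bulk was determined by Cao and Zhu~\cite{CZ}.  They proved the
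semicircle law for \(p\to0\), \(np\to\infty\) and \(d=\Omega(np\log(1/p))\),
and conjectured that this dimension is optimal.  They also obtained the
Erd\H{o}s--R\'enyi limit for \(p=\alpha/n\) and \(d=\omega(\log n)\).  Their
proof, the only one we know of, estimates the edge correlations of every fixed
subgraph through a cluster expansion of the joint density of the inner
products.  It is natural to ask:
\begin{center}
\textit{How much of the geometry does one need to know to find the limiting spectrum?}
\end{center}
We show that the eigenvalues of one integral operator are enough.  This gives
short proofs of both theorems of~\cite{CZ}, and it extends the semicircle law
to much smaller dimensions.

\paragraph{Kernel random matrices}
The adjacency matrix is an inner-product kernel matrix.  Cheng and
Singer~\cite{CS} found the limiting spectrum of such matrices for
\(n\asymp d\).  Lu and Yau~\cite{LY} and Dubova et al.~\cite{DLMY} treated the
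case where \(n\) is a power of \(d\).  In these works the kernel is expanded in
orthogonal polynomials, and the high degrees produce a semicircular component.
We borrow this separation of low and high degrees.  Those theorems do not cover
the indicator of a cap whose measure tends to zero.  For such a cap, however,
the low degrees carry a vanishing share of the \(L^2\) norm and can be
discarded.

\section{Main results}

Let \(\sigma\) be the uniform probability measure on \(S^{d-1}\), and let
\(X_1,\dots,X_n\) be independent with law \(\sigma\).  The parameters \(d\) and
\(p\in(0,1/2)\) depend on \(n\).  Write \(L=\log(1/p)\), and define \(\tau\) by
\(\Pp\{\ip{X_1}{X_2}\ge\tau\}=p\).  The adjacency matrix \(A\) of
\(\mathcal G(n,d,p)\) has zero diagonal and
\(A_{ij}=\1_{\{\ip{X_i}{X_j}\ge\tau\}}\) for \(i\ne j\).  We write \(\mu_B\) for
the empirical distribution of the eigenvalues of a real symmetric matrix \(B\),
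and \(\scm\) for the semicircle law on \([-2,2]\).

\begin{theorem}[Semicircle law]\label{thm:main}
Let \(\eps>0\) be fixed.  Suppose that \(p\to0\), \(np\to\infty\) and
\[
        d\ge (np)^{\eps}\log(1/p)
\]
for all large \(n\).  Then \(\mu_{A/\sqrt{np}}\to\scm\) weakly in probability.
\end{theorem}

For every \(c_0>0\) we eventually have \(c_0np\ge(np)^{1/2}\).  Hence the case
\(\eps=1/2\) contains \cite[Theorem~1]{CZ}, whose hypothesis is
\(d\ge c_0np\log(1/p)\), and shows that this hypothesis is not optimal.
Remark~\ref{rem:log} lowers the dimension further, to a constant times
\(\log n\) when \(p\) is polynomially small.  We do not determine the exact
threshold.

The second result is \cite[Theorem~2]{CZ}.  Let \(\nu_\alpha\) be the limiting
spectral distribution of the adjacency matrix of \(\mathcal G(n,\alpha/n)\)
divided by \(\sqrt\alpha\); see~\cite{BL}.

\begin{theorem}[Constant average degree]\label{thm:const}
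Let \(\alpha>0\) be fixed.  If \(p=\alpha/n\) and \(d/\log n\to\infty\), then
\(\mu_{A/\sqrt\alpha}\to\nu_\alpha\) weakly in probability.
\end{theorem}

\paragraph{Technical overview}
We integrate the variables of a closed walk in the order in which the walk
leaves them for the last time.  Each step then acts as a linear map between
\(L^2\) spaces.  Its norm is at most the \(L^2\) norm, the supremum norm or the
operator norm of the kernel, according to the type of the step.  If the first
norm is \(1\) and the other two are small, only Wigner's double trees
contribute (Proposition~\ref{prop:walk}).  The cap kernel becomes such a kernel
when we subtract its low-degree harmonics at the points where their sum is
small (Lemma~\ref{lem:approx}).  This changes it by \(o(1)\) in \(L^2\), which
does not affect the limit.

Bounding a graph sum by factoring it into operators is the method of Mingo and
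Speicher~\cite{MS}, who sharpened bounds in~\cite{BS} for finite matrices.  Our
version uses three norms and takes the order of the factors from the walk.  Its
four types of step are modeled on the creation, annihilation, gauge and
multiplication operators of a Fock space.  The resulting criterion is similar in
spirit to the fourth moment theorem for Wigner chaos~\cite{KNPS}.  Cap
eigenvalue bounds of the orders \(p\sqrt{L/d}\) and \(pL/d\) appear
in~\cite{FZ}; see also~\cite{LMSYexp}.  We prove the bound we need in all
degrees.

\paragraph{Organization of the paper}
Section~\ref{sec:walk} contains the bound for closed walks.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:const} in Section~\ref{sec:const}.  The eigenvalues of the cap
operator are bounded in Appendix~\ref{sec:cap}.

\paragraph{Notation}
Put \(\sigma_n=n\sigma\), a measure of total mass \(n\).  A \emph{kernel}
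\(f(x,y)\) is a bounded real Borel function of \(\ip xy\).  We write
\(\|f\|_\infty\) for its supremum norm, \(\|f\|_{\op}\) for the norm of the
operator \(g\mapsto\int f(\cdot,y)g(y)\,d\sigma_n(y)\) on \(L^2(\sigma_n)\), and
\[
        \|f\|_2^2=\int f(x,y)^2\,d\sigma_n(y).
\]
By rotation invariance, the last integral does not depend on \(x\).  Let
\(M(f)\) be the \(n\times n\) matrix with zero diagonal and off-diagonal entries
\(f(X_i,X_j)\).  Thus
\[
        \frac{A}{\sqrt{np}}=M(h),\qquad\text{where}\quad
        h(x,y)=\frac{\1_{\{\ip xy\ge\tau\}}}{\sqrt{np}}
        \quad\text{and}\quad\|h\|_2=1 .
\]

\section{Closed-walk bound}\label{sec:walk}

A \emph{closed walk} of length \(k\ge0\) is a sequence \(w=(w_0,\dots,w_k)\)
with \(w_k=w_0\) and \(w_{t-1}\ne w_t\) for \(1\le t\le k\).  Let \(V(w)\) be
its set of vertices and \(v(w)=|V(w)|\).  We call \(w\) a \emph{double tree} if
its edges form a tree and each of them is traversed exactly twice.  This
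includes the walk of length \(0\).  Given a kernel \(f\), put
\[
        \Phi(w)=\frac1n\int\prod_{t=1}^k f(x_{w_{t-1}},x_{w_t})
        \prod_{u\in V(w)}d\sigma_n(x_u).
\]

\begin{proposition}[Weight of a closed walk]\label{prop:walk}
Let \(f\) be a kernel with \(\|f\|_2=1\) and
\(\max\{\|f\|_\infty,\|f\|_{\op}\}\le\eta\le1\).  Then \(\Phi(w)=1\) if \(w\) is
a double tree, and \(|\Phi(w)|\le\eta\) for every other closed walk.
\end{proposition}

Say that step \(t\) \emph{opens} if \(w_t\notin\{w_0,\dots,w_{t-1}\}\), and that
it \emph{closes} if \(w_{t-1}\notin\{w_t,\dots,w_k\}\).  So an opening step
enters a vertex for the first time, and a closing step leaves a vertex for good.
Every vertex other than \(w_0\) is opened once and closed once, while \(w_0\) is
neither opened nor closed.

\begin{lemma}[One contraction for each step]\label{lem:steps}
Let \(f\) be as in Proposition~\ref{prop:walk}.  If some step of \(w\) both
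opens and closes, or does neither, then \(|\Phi(w)|\le\eta\).
\end{lemma}

\begin{proof}
Let \(V_t=\{w_0,\dots,w_t\}\cap\{w_t,\dots,w_k\}\), so that
\(V_0=V_k=\{w_0\}\).  Consider step \(t\), from \(a=w_{t-1}\) to \(b=w_t\).  The
set \(V_t\) is obtained from \(V_{t-1}\) by adding \(b\) if the step opens and
removing \(a\) if it closes.  Define functions \(g_t\) of \((x_u)_{u\in V_t}\)
by \(g_0=1\) and
\[
        g_t=
        \begin{cases}
        \int g_{t-1}\,f(x_a,x_b)\,d\sigma_n(x_a)&\text{if step \(t\) closes},\\[1mm]
        g_{t-1}\,f(x_a,x_b)&\text{otherwise}.
        \end{cases}
\]
Let \(\|g_t\|\) be the norm in \(L^2(\sigma_n^{\otimes V_t})\).  There are four
cases.
\begin{enumerate}
\item \emph{The step only opens.}  The variable \(x_b\) is new.  Integrating
\(g_t^2\) over it gives \(g_{t-1}^2\), so \(\|g_t\|=\|g_{t-1}\|\).
\item \emph{The step only closes.}  By Cauchy--Schwarz,
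\(g_t^2\le\int g_{t-1}^2\,d\sigma_n(x_a)\), so \(\|g_t\|\le\|g_{t-1}\|\).
\item \emph{The step does both.}  With the other variables fixed, it applies the
integral operator of \(f\) in the variable \(x_a\).  So
\(\|g_t\|\le\|f\|_{\op}\|g_{t-1}\|\le\eta\|g_{t-1}\|\).
\item \emph{The step does neither.}  It multiplies by \(f(x_a,x_b)\) and keeps
the same variables.  So \(\|g_t\|\le\|f\|_\infty\|g_{t-1}\|\le\eta\|g_{t-1}\|\).
\end{enumerate}
By hypothesis, case 3 or case 4 occurs, so
\(\|g_k\|\le\eta\|g_0\|=\eta\sqrt n\).  A closed vertex appears in no later
factor, so Fubini's theorem gives \(\Phi(w)=n^{-1}\int g_k\,d\sigma_n\).  Hence
\(|\Phi(w)|\le n^{-1/2}\|g_k\|\le\eta\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
We use induction on \(k\).  The case \(k=0\) is trivial and \(k=1\) is
impossible, so let \(k\ge2\).

Suppose that every vertex occurs at least twice among \(w_1,\dots,w_k\).  Then
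\(k\ge2v(w)\), so \(w\) is not a double tree.  Only \(v(w)-1\) steps open and
only \(v(w)-1\) steps close.  Some step therefore does neither, and
Lemma~\ref{lem:steps} applies.

Otherwise some vertex occurs just once.  Rotating \(w\) cyclically changes
neither \(\Phi(w)\) nor whether \(w\) is a double tree, so we may assume that
this vertex is \(w_1\).  If \(w_2\ne w_0\), then the edge \(w_0w_1\) is
traversed once, so \(w\) is not a double tree.  The second step both opens and
closes, and Lemma~\ref{lem:steps} applies again.  If \(w_2=w_0\), then
\(x_{w_1}\) appears only in the factor \(f(x_{w_0},x_{w_1})^2\), which
integrates to \(1\).  Thus \(\Phi(w)=\Phi(w')\) for \(w'=(w_2,\dots,w_k)\).
Since \(w\) is a double tree exactly when \(w'\) is, the induction hypothesis
finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Removing the low-degree harmonics}

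We recall some standard facts from \cite[Chapter~1]{DX}.  The space
\(L^2(\sigma)\) is the orthogonal sum of the spaces \(\mathcal H_j\),
\(j\ge0\), of homogeneous harmonic polynomials of degree \(j\).  Their
dimensions satisfy \(N_j\le\binom{d+j-1}{j}\le d^j\).  The projection onto
\(\mathcal H_j\) has a kernel \(Z_j(x,y)\) that is a polynomial in \(\ip xy\),
and \(\int Z_i(x,y)Z_j(x,y)\,d\sigma(y)=N_j\1_{\{i=j\}}\).  By the Funk--Hecke
formula, the \emph{cap operator}
\[
        Tg(x)=\int\1_{\{\ip xy\ge\tau\}}\,g(y)\,d\sigma(y)
\]
acts on \(\mathcal H_j\) as a real scalar \(\lambda_j\).  Clearly
\(\lambda_0=p\), and Lemma~\ref{lem:cap} shows that, for \(d\ge4\),
\begin{equation}\label{eq:eig}
        |\lambda_j|\le p\left(\frac{4(L+r)}{d}\right)^{r/2}
        \qquad\text{for all integers }1\le r\le j .
\end{equation}

\begin{lemma}[Approximating kernel]\label{lem:approx}
Under the hypotheses of Theorem~\ref{thm:main}, there are kernels \(f=f_n\) with
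\(\|f\|_2=1\) such that \(\|f\|_\infty\), \(\|f\|_{\op}\) and \(\|h-f\|_2\) all
tend to zero.
\end{lemma}

\begin{proof}
Fix an integer \(K>1/\eps\).  For large \(n\) we have
\(d\ge L\ge\max\{K,4\}\).  Let
\[
        \ell=\frac1{\sqrt{np}}\sum_{j<K}\lambda_jZ_j,
        \qquad \delta=\|\ell\|_2>0 .
\]
Applying \eqref{eq:eig} with \(r=j\), and then with \(r=K\), gives
\begin{align}
        \delta^2&=\frac1p\sum_{j<K}N_j\lambda_j^2
        \le p\sum_{j<K}(8L)^j\longrightarrow0,\label{eq:low}\\
        \|h-\ell\|_{\op}&=\frac n{\sqrt{np}}\sup_{j\ge K}|\lambda_j|
        \le\sqrt{np}\left(\frac{8L}{d}\right)^{K/2}
        \le8^{K/2}(np)^{(1-\eps K)/2}\longrightarrow0.\label{eq:high}
\end{align}
The kernel \(h-\ell\) need not be uniformly small, so we subtract \(\ell\) only
where it is small:
\[
        \tilde f=h-\ell\,\1_{\{|\ell|\le\delta\}}
        =(h-\ell)+\ell\,\1_{\{|\ell|>\delta\}} .
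\]
The first expression gives \(\|\tilde f\|_\infty\le(np)^{-1/2}+\delta\) and
\(\|h-\tilde f\|_2\le\delta\).  For the second we use Schur's test: the operator
norm of a symmetric kernel is at most the supremum of its absolute row
integrals.  Since
\[
        \int|\ell(x,y)|\,\1_{\{|\ell(x,y)|>\delta\}}\,d\sigma_n(y)
        \le\frac{\|\ell\|_2^2}{\delta}=\delta,
\]
we get \(\|\tilde f\|_{\op}\le\|h-\ell\|_{\op}+\delta\to0\).  Finally
\(\|\tilde f\|_2\to\|h\|_2=1\), so \(f=\tilde f/\|\tilde f\|_2\) has the
required properties.
\end{proof}

\subsection{The expected spectral distribution}

Take \(f\) from Lemma~\ref{lem:approx} and fix \(k\ge1\).  Let \(\mathcal W_k\)
contain one closed walk of length \(k\) from each class under relabeling of the
vertices, so that \(|\mathcal W_k|\le k^k\).  Expanding the trace gives
\begin{equation}\label{eq:trace}
        \E\frac1n\Tr M(f)^k
        =\sum_{w\in\mathcal W_k}\frac{n(n-1)\cdots(n-v(w)+1)}{n^{v(w)}}\,\Phi(w).
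\end{equation}
By Proposition~\ref{prop:walk}, this converges to the number of double trees in
\(\mathcal W_k\).  That number is \(0\) for odd \(k\) and the Catalan number
\(\frac1{k/2+1}\binom k{k/2}\) for even \(k\), which is the \(k\)-th moment of
\(\scm\) \cite[Section~2.1]{AGZ}.  Since \(\scm\) is determined by its moments,
\(\E\mu_{M(f)}\to\scm\) weakly.

The Hoffman--Wielandt inequality \cite[Section~2.1]{AGZ} says that the squared
Euclidean distance between the ordered spectra of symmetric matrices \(B,B'\) is
at most \(\Tr(B-B')^2\).  So, for \(\varphi\in C_c^1(\R)\),
\[
        \E\left|\int\varphi\,d\mu_{M(h)}-\int\varphi\,d\mu_{M(f)}\right|
        \le\|\varphi'\|_\infty\left(\E\frac1n\Tr M(h-f)^2\right)^{1/2}
        \le\|\varphi'\|_\infty\|h-f\|_2\longrightarrow0 .
\]
Therefore \(\E\mu_{A/\sqrt{np}}\to\scm\) weakly.

\subsection{Convergence in probability}

The following standard argument (see~\cite{GL}) completes the proof of
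Theorem~\ref{thm:main}.

\begin{lemma}[Concentration]\label{lem:conc}
If \(\E\mu_{A/\sqrt{np}}\) converges weakly to a probability measure \(\nu\),
then \(\mu_{A/\sqrt{np}}\to\nu\) weakly in probability.
\end{lemma}

\begin{proof}
Let \(\varphi\in C_c^1(\R)\) and \(F=\int\varphi\,d\mu_{A/\sqrt{np}}\).
Resampling one point \(X_i\) changes one row and one column of \(A\), which is a
perturbation of rank at most \(2\).  By interlacing, the distribution function
of \(\mu_{A/\sqrt{np}}\) moves by at most \(2/n\) at every point.  Integrating
by parts, \(F\) moves by at most \(2\|\varphi'\|_{L^1}/n\).  The Efron--Stein
inequality gives \(\Var F\le2\|\varphi'\|_{L^1}^2/n\).  Hence
\(F\to\int\varphi\,d\nu\) in probability.  These test functions suffice because
\(\nu\) is a probability measure.
\end{proof}

\begin{remark}[Logarithmic dimension]\label{rem:log}
Theorem~\ref{thm:main} remains true if its dimension condition is replaced by
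\(d\ge9L(np)^{9/L}\).  That condition was used only in Lemma~\ref{lem:approx},
where we now choose an integer \(K\in[L/9,L/8]\).  For \(j<K\) we have
\(N_j\le(2d)^j/j!\) and \(8(L+j)\le9L\).  So \eqref{eq:low} and \eqref{eq:high}
become
\begin{align*}
        \delta^2&\le p\sum_{j<K}\frac{(9L)^j}{j!}
        \le p\,18^{L/8}e^{L/2}\le p^{1/8},\\
        \|h-\ell\|_{\op}&\le\sqrt{np}\left(\frac{9L}{2d}\right)^{K/2}\le2^{-K/2}.
\end{align*}
Both tend to zero, and the rest of the proof is unchanged.  In particular, if
\(np\to\infty\) and \(p\le n^{-\beta}\) for a fixed \(\beta>0\), then
\(d\ge9e^{9/\beta}\log n\) is enough.
\end{remark}

\section{Proof of Theorem~\ref{thm:const}}\label{sec:const}

We compare moments with those of \(\mathcal G(n,p)\), as in~\cite{CZ}, but we
need an estimate only for a single cycle.  Here \(L/d\to0\), so \eqref{eq:eig}
with \(r=1\) gives \(\lambda_*:=\sup_{j\ge1}|\lambda_j|=o(p)\).  The squared
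Hilbert--Schmidt norm of \(T\) is \(\sum_jN_j\lambda_j^2=p\).  Hence a given
cycle of fixed length \(s\ge3\) is present with probability
\[
        \Tr T^s=\sum_{j\ge0}N_j\lambda_j^s
        \le p^s+\lambda_*^{s-2}p=o(p^{s-1}).
\]

For a fixed connected graph \(H\) on \(v\) vertices, let \(P(H)\) be the
probability that all its edges are present.  Integrating out a leaf produces a
factor \(p\), so \(P(H)=p^{v-1}\) if \(H\) is a tree.  Otherwise \(H\) contains
a spanning tree and one more edge.  Removing leaves reduces this subgraph to a
cycle of some length \(s\), so \(P(H)\le p^{v-s}\,o(p^{s-1})=o(p^{v-1})\).

Both conclusions also hold in \(\mathcal G(n,p)\).  Expanding the trace as in
\eqref{eq:trace}, we find that in either model
\[
        \E\frac1n\Tr\left(\frac A{\sqrt\alpha}\right)^k\longrightarrow
        m_k:=\sum_{\substack{w\in\mathcal W_k\\ \text{the edges of \(w\) form a tree}}}
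        \alpha^{v(w)-1-k/2}.
\]
We have \(0\le m_k\le k^k\max\{\alpha,\alpha^{-1}\}^{k/2}\), so Carleman's
condition \(\sum_km_{2k}^{-1/(2k)}=\infty\) holds.  The expected spectral
distributions of the two models therefore converge weakly to the same
probability measure, which must be \(\nu_\alpha\).  Lemma~\ref{lem:conc}
completes the proof.\qed

\appendix

\section{Eigenvalues of the cap operator}\label{sec:cap}

It remains to prove \eqref{eq:eig}.  We evaluate \(T\) on one explicit harmonic
polynomial.  This is the classical device behind Laplace's integral formula for
Gegenbauer polynomials.

\begin{appendixlemma}[Cap eigenvalues]\label{lem:cap}
If \(d\ge4\) and \(1\le r\le j\) are integers, then
\(|\lambda_j|\le p\,(4(L+r)/d)^{r/2}\).
\end{appendixlemma}

\begin{proof}
Let \(Y\) have law \(\sigma\).  Put \(U=Y_1^2+Y_2^2\le1\) and
\(B=\{Y_1\ge\tau\}\), so that \(\Pp(B)=p=e^{-L}\).  The polynomial
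\(\psi(y)=(y_1+\mathrm iy_2)^j\) is harmonic and homogeneous of degree \(j\),
and \(\psi(e_1)=1\).  Hence
\[
        |\lambda_j|=|T\psi(e_1)|
        =\bigl|\E[\1_B\,(Y_1+\mathrm iY_2)^j]\bigr|
        \le p\,\E[U^{r/2}\mid B].
\]
The variable \(U\) has the \(\mathrm{Beta}(1,d/2-1)\) law, so
\(\Pp\{U>u\}=(1-u)_+^{d/2-1}\le e^{-du/4}\) for \(u\ge0\).  It follows that
\[
        \Pp\{dU/4>L+s\mid B\}\le e^{-L-s}/p=e^{-s}\qquad(s\ge0).
\]
Thus, given \(B\), the variable \(dU/4\) is stochastically dominated by
\(L+E\), where \(E\) is standard exponential.  Since \(\E E^r=r!\le r^r\), the
Cauchy--Schwarz and Minkowski inequalities give
\[
        \E[(dU/4)^{r/2}\mid B]\le\bigl(\E(L+E)^r\bigr)^{1/2}\le(L+r)^{r/2}.
        \qedhere
\]
\end{proof}

\end{document}
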